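\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mf}{\mathfrak}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CP}{\mathcal{C}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\begin{center}
{\LARGE\bf Harmonic structures and triality}

\vspace{15pt}

Claude. Autonomous unpublished manuscript

\vspace{20pt}

{\bf ABSTRACT}
\end{center}

Witt proved that the $3$--form of a $PSU(3)$--structure on an $8$--manifold is closed and coclosed if and only if the two invariant spinor--valued $1$--forms are harmonic for the twisted Dirac operator, and that this happens exactly when the intrinsic torsion lies in a certain $70$--dimensional module. We give a short proof which needs neither spin matrices nor a decomposition of the torsion module. A single formula expresses the Dirac operator of any invariant isometry through the action of triality on the torsion. It shows that the two sets of equations coincide, and averaging over triality turns them into an eigenvalue equation for a Casimir operator. The same argument proves Witt's companion theorem for $Sp(1)\cdot Sp(2)$--structures.

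\section{Introduction}

On an $8$--manifold, the critical points of Hitchin's volume functional~\cite{hi01} include the $3$--forms $\rho$ with stabiliser $PSU(3)$ which satisfy
\begin{equation}\label{harmonic}
d\rho=0,\quad d\star\rho=0
\end{equation}
for the metric they define. Under $PSU(3)$ the vector representation $\Lambda^1$ is equivalent to both half--spin representations $\Delta_\pm$. Any $PSU(3)$--structure therefore comes with isometries $\sigma_\pm:\Lambda^1\to\Delta_\pm$, which can be read as spinor--valued $1$--forms. The central theorem of Witt's paper~\cite[Section 4]{wi08} says that~(\ref{harmonic}) is equivalent to the twisted Dirac equations $\D\sigma_+=\D\sigma_-=0$, and also to the intrinsic torsion $T$ taking values in the module $\llbracket2,3\rrbracket$. A parallel statement holds for $Sp(1)\cdot Sp(2)$--structures with closed $4$--form. We reprove both in full (Theorems~\ref{sp} and~\ref{psu}), without using any result of~\cite{wi08}.

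The earlier proofs treat the irreducible components of $T$ one at a time. This is how Hitchin argued that~(\ref{harmonic}) implies the Dirac equations, by way of a lemma he attributes to Bryant. Witt repaired that argument and proved the converse by evaluating the relevant equivariant maps on sample vectors, with explicit matrices for Clifford multiplication and for $\sigma_\pm$. Two components occur twice, and for these he had to compute certain complex constants and check that they are not real. Puhle~\cite{pu12} recovered the description of~(\ref{harmonic}) by $T$ in the course of classifying $PSU(3)$--structures, again by direct computation. For $Sp(1)\cdot Sp(2)$, the description of closed $4$--forms by $T$ goes back to Swann~\cite{sw89}; see also~\cite{coma15}.

Our starting point is that $\rho$ is an object of the same kind as $\sigma_\pm$. By Clifford multiplication it gives isometries $\Delta_\mp\to\Delta_\pm$, and~(\ref{harmonic}) is their twisted Dirac equation. Each invariant isometry $\phi$ determines an automorphism $\theta_\phi$ of $\mf{so}(8)$, and
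$$
\D\phi=\tfrac12\,c(T-\theta_\phi T)\cdot\phi,
$$
where $c$ is the Clifford product of a $1$--form with a $2$--form (Lemma~\ref{key}). Only two non--trivial automorphisms are available (Proposition~\ref{gamma}). Both the pair $\sigma_\pm$ and the pair coming from $\rho$ use each of them once, so the equations are the same. To solve them we average over these automorphisms and find that $T$ is an eigenvector of a Casimir operator, which forces it into the component of highest weight (Proposition~\ref{cartan}).

Several ingredients are known. The equivalence of the three $PSU(3)$--modules is in~\cite{hi01}, and so is the observation that the top component of $T$ cannot contribute to $\D\sigma_\pm$. That $\mf{su}(3)$ is the fixed algebra of a triality automorphism is classical~\cite{wogr68},~\cite{cekt13}. Hitchin notes that the Levi--Civita connections of the three bundles do not correspond under $\sigma_\pm$. Baptista~\cite{ba26} has recently studied the resulting rotation of connections by triality on $SU(3)$, with a view to Yang--Mills theory and Dirac spectra, and has outlined its extension to $PSU(3)$--structures. The first step of Lemma~\ref{key} is a comparison of connections of this kind. Finally, the operator $B$ of Section~\ref{torsion} is, up to sign, the conformal weight operator, whose expression by Casimir operators is standard~\cite{cgh00},~\cite{sewe10}. What this note adds is the uniform treatment of forms and spinor--valued $1$--forms, and the averaging argument.

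\section{Triality and invariant isometries}\label{triality}

Let $e_1,\ldots,e_8$ be an orthonormal basis of $\Lambda^1=\R^8$. We identify $\Lambda^2$ with $\mf{so}(8)$ by $ax=x\ip a$, so that
$$
\langle a,x\wedge y\rangle=\langle ax,y\rangle,\qquad[a,x\wedge y]=ax\wedge y+x\wedge ay.
$$
This inner product is a multiple of the Killing form, and so every automorphism of $\mf{so}(8)$ preserves it. For spinors we follow~\cite{lami89}. The Clifford algebra is $\Lambda^*$ with $x\cdot\alpha=x\wedge\alpha-x\ip\alpha$. It is isomorphic to $\End(\Delta)$, where $\Delta=\Delta_+\oplus\Delta_-$ is the sum of the two real $8$--dimensional eigenspaces of the volume form. Vectors act on $\Delta$ skew--symmetrically, and $a\in\mf{so}(8)$ acts as Clifford multiplication by $a/2$.

If $u\in\Lambda^1\oplus\Lambda^3$, then $u^tu$ is $|u|^2$ plus forms of degree $2$, $4$ and $6$. These have trace zero on $\Delta_\pm$, as there is no non--zero $Spin(8)$--invariant linear form in those degrees. Hence the Hilbert--Schmidt norms satisfy
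\begin{equation}\label{norm}
\big|u_{|\Delta_+}\big|^2=\big|u_{|\Delta_-}\big|^2=8|u|^2,\qquad u\in\Lambda^1\oplus\Lambda^3.
\end{equation}

We write $\pi_W$ for the action of $\mf{so}(8)$ on $W=\Lambda^1$, $\Delta_+$ or $\Delta_-$, and abbreviate these by $\pi_0$, $\pi_+$, $\pi_-$. Their complexifications are pairwise inequivalent, and they are the only irreducible representations of dimension $8$. Since $\mf{so}(8)$ is simple, each $\pi_W$ is an isomorphism onto $\mf{so}(W)$.

Throughout, $G\subset SO(8)$ is one of two groups, $\mf{g}$ is its Lie algebra and $\mf{m}=\mf{g}^\perp\subset\Lambda^2$. The first group is $PSU(3)$ acting on $\Lambda^1=\mf{su}(3)$. With simple roots $\alpha_1,\alpha_2$, we let $(m,n)$ be the complex irreducible module of highest weight $m\alpha_1+n\alpha_2$. The second is $Sp(1)\cdot Sp(2)$ acting on $\Lambda^1\otimes\C=H\otimes E$, where $H=\C^2$ and $E=\C^4$ are the standard modules. In both cases $\Lambda^1\otimes\C$ is irreducible.

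\begin{lem}\label{modules}
The inclusion $G\subset SO(8)$ lifts to $Spin(8)$, and $\mf{m}$ is an irreducible real $G$--module. Moreover:

{\rm (i)} For $PSU(3)$, we have $\Delta_+\cong\Delta_-\cong\Lambda^1$ and $\mf{m}\otimes\C=(2,1)\oplus(1,2)$.

{\rm (ii)} For $Sp(1)\cdot Sp(2)$, one half--spin module, which we label $\Delta_+$, is isomorphic to $\Lambda^1$. The other is $\Delta_-=\R^3\oplus\R^5$, with complexification $S^2H\oplus\Lambda^2_0E$. Further, $\mf{m}\otimes\C=S^2H\otimes\Lambda^2_0E$.
\end{lem}

\begin{proof}
If $\Lambda^1$ has weights $\pm x_1,\ldots,\pm x_4$, the half--spin modules have weights $\frac12(\pm x_1\pm\ldots\pm x_4)$, sorted by the parity of the number of minus signs.

(i) Take $(x_i)=(\alpha_1,\alpha_2,\alpha_1+\alpha_2,0)$. Either parity returns the weights of $\Lambda^1$. If $v_\alpha$ are root vectors, then $v_{\alpha_1+\alpha_2}\wedge v_{\alpha_1}$ and $v_{\alpha_1+\alpha_2}\wedge v_{\alpha_2}$ are highest weight vectors in $\Lambda^2\otimes\C$. They generate the complex conjugate modules $(2,1)$ and $(1,2)$. These have dimension $10$ each and so fill $\mf{m}\otimes\C$.

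(ii) Let $\pm h$ and $\pm b_1,\pm b_2$ be the weights of $H$ and $E$, and take $(x_i)=(h+b_1,h-b_1,h+b_2,h-b_2)$. One parity returns $\pm h\pm b_i$. The other gives $\pm2h,0$ and $\pm b_1\pm b_2,0$, the weights of $S^2H$ and $\Lambda^2_0E$. Also $\Lambda^2(H\otimes E)=S^2H\oplus S^2E\oplus(S^2H\otimes\Lambda^2_0E)$, and the first two summands form $\mf{g}\otimes\C$.

In both cases the action of $\mf{g}$ on $\Delta$ integrates to $G$. Since $Spin(8)$ acts faithfully on $\Delta$, this gives the lift.
\end{proof}

By Schur's Lemma there is a $G$--equivariant isometry $\sigma_+:\Lambda^1\to\Delta_+$, and for $PSU(3)$ also $\sigma_-:\Lambda^1\to\Delta_-$, each unique up to sign. As $\Delta$ has no non--zero invariant vector, they lie in the kernel of Clifford multiplication $\Delta_\pm\otimes\Lambda^1\to\Delta_\mp$. They are the \emph{supersymmetric maps} which Witt attaches to $G$.

\begin{defn}
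Let $\Gamma$ be the group of automorphisms of $\mf{so}(8)$ which fix $\mf{g}$ pointwise. If $\phi:W\to S$ is a $G$--equivariant isometry with $W,S\in\{\Lambda^1,\Delta_+,\Delta_-\}$, we define $\theta_\phi\in\Gamma$ by
\begin{equation}\label{theta}
\pi_S(\theta_\phi a)\circ\phi=\phi\circ\pi_W(a),\qquad a\in\mf{so}(8).
\end{equation}
We put $\tau_\pm=\theta_{\sigma_\pm}$.
\end{defn}

Clearly $\theta_{\psi\phi}=\theta_\psi\theta_\phi$ and $\theta_{-\phi}=\theta_\phi$. Further, $\theta_\phi=1$ only if $\phi$ is $\mf{so}(8)$--equivariant. The elements of $\Gamma$ preserve $\mf{m}$, and they commute with $G$ because $G$ is connected.

\begin{prop}\label{gamma}
For $PSU(3)$, the group $\Gamma=\{1,\tau_+,\tau_-\}$ is cyclic of order three. For $Sp(1)\cdot Sp(2)$, the group $\Gamma=\{1,\tau_+\}$ has order two. In both cases the orthogonal projection onto $\mf{g}$ is
\begin{equation}\label{average}
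\pr_{\mf{g}}=\frac{1}{|\Gamma|}\sum_{\theta\in\Gamma}\theta.
\end{equation}
\end{prop}

\begin{proof}
Suppose $\theta\in\Gamma$ and $\pi_0\circ\theta\cong\pi_0$. An intertwiner commutes with $\mf{g}$ and is therefore a scalar, so $\theta=1$. It follows that the representations $\pi_0\circ\theta^{-1}$, $\theta\in\Gamma$, are pairwise inequivalent. Each is irreducible even under $\mf{g}$, so it is one of $\pi_0$, $\pi_+$, $\pi_-$, and for $Sp(1)\cdot Sp(2)$ it is not $\pi_-$. All remaining possibilities occur, as $\pi_0\circ\tau_\pm^{-1}\cong\pi_\pm$ by~(\ref{theta}). This determines $\Gamma$.

The average in~(\ref{average}) is the orthogonal projection onto the fixed space of $\Gamma$. This is a proper $G$--submodule of $\mf{so}(8)$ containing $\mf{g}$. Since $\mf{m}$ is irreducible, it equals $\mf{g}$.
\end{proof}

\section{The torsion module}\label{torsion}

We write elements of $\Lambda^1\otimes\Lambda^2$ as $A=\sum e_i\otimes A_i$ and let $\Gamma$ act on the second factor. Clifford multiplication gives the $SO(8)$--equivariant map
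$$
c(A)=\sum_ie_i\cdot A_i=\sum_ie_i\wedge A_i-\sum_ie_i\ip A_i\;\in\;\Lambda^3\oplus\Lambda^1.
$$

Recall that a tensor product $U_\lambda\otimes U_\mu$ of complex irreducible $\mf{g}$--modules with highest weights $\lambda$ and $\mu$ contains $U_{\lambda+\mu}$ exactly once. This summand is the \emph{Cartan product}. For any other summand $U_\nu$, the difference $\lambda+\mu-\nu$ is a non--zero sum of positive roots.

Let $\CP\subset\Lambda^1\otimes\mf{m}$ be the real submodule whose complexification is the sum of the Cartan products of $\Lambda^1\otimes\C$ with the irreducible summands of $\mf{m}\otimes\C$. Lemma~\ref{modules} and Weyl's dimension formula give the following, where the names in the last column are those of~\cite{wi08}.
$$
\begin{array}{c|c|c|c}
G&\CP\otimes\C&\dim\CP&\CP\\
\hline
PSU(3)&(3,2)\oplus(2,3)&70&\llbracket2,3\rrbracket\\
Sp(1)\cdot Sp(2)&S^3H\otimes K&64&[\frac32,\frac32,2]
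\end{array}
$$
Here $K$ is the $16$--dimensional $Sp(2)$--module of highest weight $2b_1+b_2$. In both cases $\CP$ is irreducible over $\R$, since $(3,2)$ and $(2,3)$ are inequivalent and conjugate. Comparing highest weights shows that $\Lambda^1\otimes\mf{m}$ contains no second copy of $\CP$.

\begin{prop}\label{cartan}
An element $T\in\Lambda^1\otimes\mf{m}$ lies in $\CP$ if and only if
\begin{equation}\label{condition}
c(\theta T)=c(T)\quad\mbox{for all }\theta\in\Gamma.
\end{equation}
\end{prop}

\begin{proof}
The module $\CP$ is irreducible and of larger dimension than $\Lambda^1$ and $\Lambda^3$. So the equivariant maps $c\circ\theta$ all vanish on it, and its elements satisfy~(\ref{condition}).

Conversely, assume~(\ref{condition}). By~(\ref{average}) we have $\sum_\theta\theta T=0$, so that $c(\theta T)=0$ for all $\theta$. Now any $A\in\Lambda^1\otimes\Lambda^2$ satisfies
\begin{align*}
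\sum_j[e_i\wedge e_j,A_j]&=\sum_je_j\wedge(e_i\ip A_j)-e_i\wedge\sum_je_j\ip A_j\\
&=A_i-e_i\ip\sum_je_j\wedge A_j-e_i\wedge\sum_je_j\ip A_j,
\end{align*}
and the last two terms vanish if $c(A)=0$. Taking $A=\theta T$ and applying $\theta^{-1}$, we get $\sum_j[\theta^{-1}(e_i\wedge e_j),T_j]=T_i$. The average over $\Gamma$ of these equations is
$$
\sum_j[\pr_{\mf{g}}(e_i\wedge e_j),T_j]=T_i.
$$
For an orthonormal basis $\xi_k$ of $\mf{g}$ we have $\pr_{\mf{g}}(e_i\wedge e_j)=-\sum_k\langle e_i,\xi_ke_j\rangle\xi_k$. Thus~(\ref{condition}) implies
\begin{equation}\label{eigen}
BT=T,\qquad\mbox{where }B=-\sum_k\xi_k\otimes\ad\xi_k.
\end{equation}
In particular, $B=1$ on $\CP$.

It remains to see that $B$ has no other fixed vectors. The Casimir operator $\Cas=-\sum\xi_k^2$ acts on $U_\nu$ as $|\nu+\delta|^2-|\delta|^2$, where $\delta$ is half the sum of the positive roots~\cite[Proposition 5.28]{kn02}. Let $U_\lambda=\Lambda^1\otimes\C$ and let $U_\mu$ be a summand of $\mf{m}\otimes\C$. On $U_\lambda\otimes U_\mu$,
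$$
2B=\Cas_{U_\lambda\otimes U_\mu}-\Cas_{U_\lambda}\otimes1-1\otimes\Cas_{U_\mu},
$$
and the last two terms are scalars. On a summand $U_\nu$ other than the Cartan product, $2B$ is therefore a scalar which is smaller than its value $2$ on the Cartan product by
$$
|\lambda+\mu+\delta|^2-|\nu+\delta|^2=\langle\lambda+\mu-\nu,\;\lambda+\mu+\nu+2\delta\rangle.
$$
This is positive, as the first entry is a non--zero sum of positive roots and the second is strictly dominant. Hence~(\ref{eigen}) forces $T\in\CP$.
\end{proof}

\section{The twisted Dirac equation}\label{dirac}

Let $M^8$ carry a topological $G$--structure, that is, a reduction of its frame bundle to $G$. This induces a metric, an orientation and, by Lemma~\ref{modules}, a spin structure. We use the same letters for $G$--modules and their associated bundles, and for $G$--invariant elements and the sections they define. The Levi--Civita connection splits as $\nabla=\nabla^G+T$, where $\nabla^G$ is a $G$--connection and the \emph{intrinsic torsion} $T$ is a section of $\Lambda^1\otimes\mf{m}$. Sections defined by invariant elements are $\nabla^G$--parallel.

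For $W\in\{\Lambda^1,\Delta_+,\Delta_-\}$, the twisted Dirac operator sends a section $\phi$ of $\Hom(W,\Delta_\pm)=\Delta_\pm\otimes W$ to the section
$$
\D\phi=\sum_ie_i\cdot\nabla_{e_i}\phi
$$
of $\Hom(W,\Delta_\mp)$. Differential forms fit into this picture. We have $(d+d^*)\alpha=\sum e_i\cdot\nabla_{e_i}\alpha$ for every form $\alpha$~\cite[Theorem II.5.12]{lami89}, and both the isomorphism $\Lambda^*\cong\End(\Delta)$ and the splitting of $\Delta$ are parallel. Thus, for $\alpha$ of pure degree,
\begin{equation}\label{forms}
\big((d+d^*)\alpha\big)_{|\Delta_\pm}=\D\big(\alpha_{|\Delta_\pm}\big).
\end{equation}
In particular, $\alpha$ is closed and coclosed if and only if $\D$ annihilates both of its restrictions.

\begin{lem}\label{key}
Let $\phi:W\to S$ be a $G$--equivariant isometry with $S=\Delta_+$ or $\Delta_-$. Then
$$
\D\phi=\tfrac12\,c(T-\theta_\phi T)\cdot\phi,\qquad|\D\phi|^2=2\,|c(T)-c(\theta_\phi T)|^2.
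$$
\end{lem}

\begin{proof}
Since $\nabla^G\phi=0$, equation~(\ref{theta}) gives
$$
\nabla_{e_i}\phi=\pi_S(T_i)\circ\phi-\phi\circ\pi_W(T_i)=\pi_S(T_i-\theta_\phi T_i)\circ\phi=\tfrac12(T_i-\theta_\phi T_i)\cdot\phi.
$$
Multiply by $e_i$ and sum to get the first formula. The second follows from~(\ref{norm}), because $\phi$ is an isometry.
\end{proof}

We take $Sp(1)\cdot Sp(2)$ first. Such a structure is defined by an invariant self--dual $4$--form $\Omega$.

\begin{thm}[Witt]\label{sp}
For a topological $Sp(1)\cdot Sp(2)$--structure $(M^8,\Omega)$, the following are equivalent.

{\rm (i)} $d\Omega=0$.

{\rm (ii)} $\D\sigma_+=0$.

{\rm (iii)} $T$ is a section of $\CP=[\frac32,\frac32,2]$.
\end{thm}

\begin{proof}
Let $J$ be the isometry of $\Delta_-=\R^3\oplus\R^5$ which is $1$ on the first summand and $-1$ on the second. It commutes with $G$ but not with $\mf{so}(8)$, so $\theta_J=\tau_+$ by Proposition~\ref{gamma}. By Schur's Lemma, $\Omega$ acts as a constant on $\Delta_+$ and as $s+tJ$ on $\Delta_-$, for constants $s$ and $t$. Here $t\neq0$, since $\Omega$ is not a linear combination of $1$ and the volume form. By self--duality and~(\ref{forms}), (i) is equivalent to $\D J=0$. Lemma~\ref{key} now shows that (i) and (ii) both say $c(T)=c(\tau_+T)$. This is~(\ref{condition}), which is equivalent to (iii) by Proposition~\ref{cartan}.
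\end{proof}

For $PSU(3)$, we scale the invariant $3$--form $\rho$ by a constant so that $|\rho|=1$.

\begin{thm}[Witt]\label{psu}
For a topological $PSU(3)$--structure $(M^8,\rho)$, the following are equivalent.

{\rm (i)} $d\rho=0$ and $d\star\rho=0$.

{\rm (ii)} $\D\sigma_+=0$ and $\D\sigma_-=0$.

{\rm (iii)} $T$ is a section of $\CP=\llbracket2,3\rrbracket$.
\end{thm}

\begin{proof}
Let $\rho_\pm:\Delta_\pm\to\Delta_\mp$ be the restrictions of Clifford multiplication by $\rho$. By Schur's Lemma, $\rho_\pm$ is a real multiple of $\sigma_\mp\sigma_\pm^{-1}$, and by~(\ref{norm}) the factor is $1$ or $-1$. So $\rho_\pm$ is an equivariant isometry. As $\Gamma$ is cyclic of order three,
$$
\theta_{\rho_\pm}=\tau_\mp\tau_\pm^{-1}=\tau_\pm=\theta_{\sigma_\pm}.
$$
Lemma~\ref{key} therefore gives
\begin{equation}\label{equal}
|\D\rho_\pm|^2=2\,|c(T)-c(\tau_\pm T)|^2=|\D\sigma_\pm|^2.
\end{equation}
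By~(\ref{forms}), (i) means $\D\rho_+=\D\rho_-=0$. Hence (i) and (ii) both say $c(T)=c(\tau_+T)=c(\tau_-T)$. This is~(\ref{condition}), which is equivalent to (iii) by Proposition~\ref{cartan}.
\end{proof}

\begin{rem}
(i) The arguments are pointwise, so the equivalences hold at each point of $M$ separately and no compactness is needed.

(ii) The proof also gives a quantitative form of Theorem~\ref{psu}. A form $\alpha$ has squared norm $16|\alpha|^2$ in $\End(\Delta)$. Adding the two cases of~(\ref{equal}) and using~(\ref{forms}), we find that every topological $PSU(3)$--structure satisfies
$$
|\D\sigma_+|^2+|\D\sigma_-|^2=16\big(|d\rho|^2+|d^*\rho|^2\big).
$$
\end{rem}

\begin{thebibliography}{99}

\bibitem{ba26} J.~Baptista, \emph{Triality rotation of connections and Dirac operators on $SU(3)$}, arXiv:2610.12548 (2026).

\bibitem{cgh00} D.~M.~J.~Calderbank, P.~Gauduchon and M.~Herzlich, \emph{Refined Kato inequalities and conformal weights in Riemannian geometry}, J. Funct. Anal. {\bf 173} (2000), 214--255.

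\bibitem{cekt13} V.~Chernousov, A.~Elduque, M.-A.~Knus and J.-P.~Tignol, \emph{Algebraic groups of type $D_4$, triality, and composition algebras}, Doc. Math. {\bf 18} (2013), 413--468.

\bibitem{coma15} D.~Conti and T.~B.~Madsen, \emph{Harmonic structures and intrinsic torsion}, Transform. Groups {\bf 20} (2015), 699--723; arXiv:1308.4083.

\bibitem{hi01} N.~Hitchin, \emph{Stable forms and special metrics}, Contemp. Math. {\bf 288} (2001), 70--89; arXiv:math/0107101.

\bibitem{kn02} A.~W.~Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{lami89} H.~B.~Lawson and M.-L.~Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{pu12} C.~Puhle, \emph{Riemannian manifolds with structure group $PSU(3)$}, J. Lond. Math. Soc. {\bf 85} (2012), 79--100; arXiv:1007.1205.

\bibitem{sewe10} U.~Semmelmann and G.~Weingart, \emph{The Weitzenb\"ock machine}, Compos. Math. {\bf 146} (2010), 507--540.

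\bibitem{sw89} A.~Swann, \emph{Aspects symplectiques de la g\'eom\'etrie quaternionique}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 308} (1989), 225--228.

\bibitem{wi08} F.~Witt, \emph{Special metrics and triality}, Adv. Math. {\bf 219} (2008), 1972--2005; arXiv:math/0602414.

\bibitem{wogr68} J.~A.~Wolf and A.~Gray, \emph{Homogeneous spaces defined by Lie group automorphisms I, II}, J. Differential Geom. {\bf 2} (1968), 77--114, 115--159.

\end{thebibliography}

\end{document}
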